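\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Stability of Hawkes Processes with Serially Dependent Marks and Consistency of Tests for Their Impact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the $n$th event of a linear Hawkes process carry the $n$th term of an arbitrary stationary ergodic sequence of marks. For every integrable excitation kernel, a stationary version is shown to exist if and only if the mean branching ratio is less than one. No mixing, Markov or higher moment condition is imposed on the marks. The stationary version is unique and ergodic if the kernel has a finite first moment or is non-increasing. Without these conditions uniqueness can fail, even for bounded marks and a uniformly subcritical kernel. For kernels with a finite first moment, the maximum likelihood estimator is consistent and asymptotically normal, and the likelihood ratio test for the impact of marks is consistent. The score test based on an exponential decay fit is consistent against fixed alternatives with independent marks and a monotone boost, and against two classes of serially dependent alternatives.
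\end{abstract}

\section{Introduction}

The self-exciting process of \citet{Hawkes71} is a standard model for clustered events. In many applications each event has a mark, such as the magnitude of an earthquake \citep{Ogata88} or the size of a price move \citep{ELL11}, which modifies the excitation that the event produces. For independent and identically distributed (i.i.d.) marks the process is well understood. The cluster representation of \citet{HO74} and the thinning construction of \citet{BM96} give a unique stationary version when the mean number of direct offspring is below one; see also \citet{BNT02} and \citet{KZ15}.

Marks recorded in limit order books are not independent, and \citet{RDP19} model them as a time series indexed by event number. The classical constructions break down for this model. One additional event changes the marks of all later events, so clusters are not independent and thinning is not monotone. \citet{CDPR19}, who derived the null distribution and local power of a score test for the impact of marks, worked instead with marks sampled from a continuous time process, under an almost sure bound on the conditional expectation of the boost. They left two problems open. The first is whether the event-indexed model has a stationary version at all (their Remark 6), and whether it has a proper likelihood (their Example 3). The second is whether their test is consistent against fixed alternatives (their Section 7).

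The closest later work known to us is \citet{Clinet22}. It establishes geometric ergodicity and likelihood asymptotics for multivariate processes with matrix-exponential kernels and Markov marks satisfying a drift condition, and lists non-Markovian kernels and marks as open. \citet{KCD24} extend the likelihood theory of \citet{Ogata78} and \citet{CY17} to non-exponential kernels without marks. \citet{SSS26} allow the mark distribution to depend on time, with marks conditionally independent given the event times.

Throughout, $X=(X_n)_{n\in\Z}$ is a stationary ergodic sequence in a Polish space $\mathbb X$, and the event at time $T_n$ has mark $X_n$. Conditionally on the whole of $X$, the intensity is
\begin{equation}\label{eq:int}
\lambda(t)=\eta+\sum_{k:\,T_k<t}h(t-T_k,X_k),
\end{equation}
where $\eta>0$ and $h\ge0$ is measurable and vanishes for $t\le 0$. The mean branching ratio
\[
\rho=\E\int_0^\infty h(t,X_0)\,dt
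\]
is assumed finite. The usual boosted model is $h(t,x)=\vartheta w(t)g(x)$, with $w$ a probability density and $\E g(X_0)=1$, so that $\rho=\vartheta$.

We prove that a stationary version exists exactly when $\rho<1$, whatever the dependence between the marks. This is the analogue for Hawkes processes of the theorem of \citet{Loynes62} for queues with dependent input. The version is unique for the kernels in common use, including power laws of infinite mean. In contrast with the i.i.d.\ case, it is not unique for all integrable kernels.

We compare processes at equal event numbers, using the same integrated intensities between events. This description of the inter-event times was used for unmarked processes by \citet{RV22}, together with monotonicity and limits from the empty state, and for exponential kernels with non-exponential residuals by \citet{Lee26}. Our main additional tool is a maximum principle for the event times, which holds whatever the shape of the kernel. The example of non-uniqueness transmits a sign from the infinite past through a hierarchy of scales, an idea due in another setting to \citet{BK93}.

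Section \ref{sec:exist} proves the existence criterion (Theorem \ref{thm:exist}). Section \ref{sec:unique} states the uniqueness result and the counterexample (Theorems \ref{thm:unique} and \ref{thm:non}). Section \ref{sec:lik} treats the likelihood (Theorem \ref{thm:mle}) and Section \ref{sec:score} the score test (Theorem \ref{thm:score}). Section \ref{sec:concl} records what remains open. The other proofs are in the Appendices.

\section{Existence of a stationary marked Hawkes process}\label{sec:exist}

Write
\[
h_k=h(\cdot,X_k),\qquad H_k(t)=\int_{-\infty}^t h_k,\qquad m_k=H_k(\infty),\qquad \bar H_k=m_k-H_k .
\]
A sequence of gaps $\tau_n\ge0$ defines times by $T_0=0$ and $T_n-T_{n-1}=\tau_n$. The integral of \eqref{eq:int} over the $n$th gap is
\begin{equation}\label{eq:F}
F_n=\eta\tau_n+\sum_{k<n}\{H_k(T_n-T_k)-H_k(T_{n-1}-T_k)\}.
\end{equation}
A \emph{stationary version} is a stationary sequence $(\tau_n,X_n)_{n\in\Z}$, with $0<\tau_n<\infty$ and $X$ of the prescribed law, such that each residual $\eps_n:=F_n$ is unit exponential and independent of $(X,(\tau_k)_{k<n})$. Equivalently, given the marks and the past, the next event has hazard rate \eqref{eq:int}. The residuals are then i.i.d.\ and independent of $X$. For any non-negative process $f$ determined by $X$ and $(T_k)_{k\le0}$,
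\begin{equation}\label{eq:haz}
\E f(T_1)=\E\int_0^{T_1}f(t)\lambda(t)\,dt .
\end{equation}

Since $\tau_n\le\eps_n/\eta$, the rate $\bar\lambda=1/\E\tau_1$ is positive. The Palm inversion formula, which assigns to a time-covariant functional $f$ the mean
\begin{equation}\label{eq:inv}
\bar\lambda\,\E\int_0^{T_1}f(t)\,dt,
\end{equation}
turns a stationary version into a time-stationary marked point process of rate $\bar\lambda$. By Campbell's formula and \eqref{eq:haz}, this process has stochastic intensity \eqref{eq:int}. Conversely, the Palm law of a time-stationary solution of finite rate is a stationary version; see \citet[Chapter 1]{BB03} for this correspondence.

The process \emph{started empty} has events $0<T_1^\circ<T_2^\circ<\cdots$ only. Given i.i.d.\ unit exponentials $(\eps_n)_{n\in\Z}$ independent of $X$, it is defined recursively by
\begin{equation}\label{eq:empty}
\eta T_n^\circ+\sum_{k=1}^{n-1}H_k(T_n^\circ-T_k^\circ)=\Gamma_n:=\eps_1+\dots+\eps_n .
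\end{equation}
The left side is continuous, strictly increasing and unbounded in $T_n^\circ$, so the recursion has a unique solution. Its gaps satisfy $0<\tau_n^\circ\le\eps_n/\eta$. Let $N_T$ be the number of events in $(0,T]$.

\begin{thm}\label{thm:exist}
Let $X$ be stationary and ergodic.
\begin{enumerate}[(i)]
\item Almost surely $T_n^\circ/n\to(1-\rho)^+/\eta$. Thus, for the process started empty, $N_T/T$ tends to $\eta/(1-\rho)$ if $\rho<1$ and to infinity otherwise.
\item A stationary version exists if and only if $\rho<1$. Every stationary version has rate $\bar\lambda=\eta/(1-\rho)$.
\end{enumerate}
\end{thm}

The proof uses a balance identity, which also prevents excitation from being lost in weak limits.

\begin{lem}\label{lem:balance}
Let $(\tau_n,\eps_n,X_n)$ be stationary, with $\tau_n\ge0$ and $X$ of the prescribed law. Suppose that each $\eps_n$ is unit exponential and independent of $(X,(\tau_k,\eps_k)_{k<n})$, and that $F_n\le\eps_n$ almost surely. Then $(\tau_n,X_n)$ is a stationary version with residuals $\eps_n$ if and only if $\rho<1$ and $\eta\E\tau_1=1-\rho$.
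\end{lem}

\begin{proof}
Let $A$ be the invariant event that some gap is positive. By recurrence, $T_n\to\pm\infty$ on $A$ as $n\to\pm\infty$. For measurable $f\ge0$, shifting the $k$th term by $-k$ gives
\begin{equation}\label{eq:transport}
\E\int_0^{T_1}\sum_{k\le0}f(t-T_k,X_k)\,dt
=\sum_{i\ge0}\E\int_{T_i}^{T_{i+1}}f(t,X_0)\,dt
=\E\Big[\one_A\int_0^\infty f(t,X_0)\,dt\Big].
\end{equation}
The sequences $X$ and $(\eps_n)$ are each ergodic, so the ergodic theorem gives $\E[m_0\one_A]=\rho\PP(A)$ and $\E[\eps_1\one_A]=\PP(A)$. As $F_1=0$ off $A$,
\[
\eta\E\tau_1+\rho\PP(A)=\E F_1\le\PP(A).
\]
For a stationary version, $\PP(A)=1$ and equality holds, so $1-\rho=\eta\E\tau_1>0$. Conversely, $\eta\E\tau_1=1-\rho>0$ forces $\PP(A)=1$ and $\E F_1=1$. Hence $F_n=\eps_n$ almost surely, which also forces $\tau_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(i) From \eqref{eq:empty}, $\eta T_n^\circ\ge\Gamma_n-\sum_{k=1}^{n-1}m_k$, so $\liminf T_n^\circ/n\ge(1-\rho)^+/\eta$. Let $c=\limsup T_n^\circ/n\le1/\eta$, suppose $c>0$, and take a subsequence along which $T_n^\circ/n\to c$. Fix rational $\delta\in(0,1)$ and $a>0$. For large $n$ in the subsequence, $T_n^\circ-T_k^\circ\ge a$ for all $k\le(1-\delta)n$, because $T_k^\circ\le(c+o(1))(1-\delta)n$ for these $k$. Dividing \eqref{eq:empty} by $n$ gives
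\[
\eta c+(1-\delta)\E H_0(a)\le1 .
\]
Letting $a\to\infty$ and $\delta\to0$ yields $\eta c\le1-\rho$.

(ii) Necessity and the value of $\bar\lambda$ follow from Lemma \ref{lem:balance}. Suppose $\rho<1$. Put $\tau_n^\circ=0$ for $n\le0$, and shift the sequence $(\tau_n^\circ,\eps_n,X_n,h_n)$ by an independent index that is uniform on $\{1,\dots,J\}$. Here $h_n$ is regarded as an element of $L^1(0,\infty)$. Since $\tau_n^\circ\le\eps_n/\eta$, the resulting laws are tight in the product topology. Any limit point as $J\to\infty$ is stationary.

The law of $(X_n,h_n)_{n\in\Z}$ does not depend on $J$, and independence is preserved under weak limits. Each finite partial sum of \eqref{eq:F} is a continuous function of the gaps and kernels, and is at most $\eps_n$ with probability tending to one. Hence $F_n\le\eps_n$ in the limit. By (i) and uniform integrability, the limiting mean gap is $\lim\E T_J^\circ/J=(1-\rho)/\eta$. Lemma \ref{lem:balance} completes the proof.
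\end{proof}

\begin{remark}
For the boosted model the criterion is $\vartheta<1$, exactly as for i.i.d.\ marks. The marks may have infinite variance, long memory, or arbitrarily long runs on which $m_n>1$.
\end{remark}

\section{Uniqueness of the stationary version}\label{sec:unique}

Consider the following two properties of the kernel:
\begin{itemize}
\item[(F)] $\E\int_0^\infty t\,h(t,X_0)\,dt<\infty$;
\item[(M)] $h(\cdot,x)$ is non-increasing on $(0,\infty)$ for each $x$.
\end{itemize}
For the boosted model, (F) is the standing assumption of \citet{CDPR19}. Property (M) covers the power law $w(t)=\alpha(1+t)^{-1-\alpha}$ for every $\alpha>0$. In the next theorem the process started empty is built from the marks and residuals of the stationary version.

\begin{thm}\label{thm:unique}
Let $\rho<1$.
\begin{enumerate}[(i)]
\item Under (F) or (M), the stationary version is unique in law and ergodic. The gap $\tau_n$ is a fixed measurable function of $(\eps_k)_{k\le n}$ and $(X_k)_{k<n}$, and $\E|\tau_n^\circ-\tau_n|\to0$.
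\item Under (F), $W_n=\sum_{k<n}\bar H_k(T_n-T_k)$ is almost surely finite, and
\begin{equation}\label{eq:walk}
\eta T_n=\sum_{k=1}^n(\eps_k-m_{k-1})+W_n-W_0,\qquad n\ge1 .
\end{equation}
Moreover $T_n^\circ-T_n\to(W_0+m_0)/\eta$ almost surely.
\item Under (F), the law of $(X,(\tau_n^\circ)_{n\ge1})$ is absolutely continuous with respect to that of $(X,(\tau_n)_{n\ge1})$. The law of $(\tau^\circ_{n+i},X_{n+i})_{i\ge1}$ converges in total variation to that of $(\tau_i,X_i)_{i\ge1}$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:unique}.

\begin{remark}
Since $(W_n)$ is stationary, \eqref{eq:walk} transfers limit theorems from the marks to the events. For instance, suppose that (F) holds and $n^{-1/2}\sum_{k=1}^n(m_k-\rho)\to^d\mathcal N(0,\sigma^2)$. Then \eqref{eq:walk} and the identity $\{N_T<n\}=\{T_n>T\}$ give
\[
T^{-1/2}(N_T-\bar\lambda T)\to^d\mathcal N\big(0,\ \eta(1+\sigma^2)/(1-\rho)^3\big).
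\]
For i.i.d.\ marks this is the central limit theorem of \citet{KZ15}.
\end{remark}

With i.i.d.\ marks, uniqueness requires neither (F) nor (M). With dependent marks, some such assumption is needed.

\begin{thm}\label{thm:non}
There are a probability density $w$, a constant $\vartheta<1/3$ and a stationary ergodic sequence $X_n\in[1/2,3/2]$ of mean one such that the model with $\eta=1$ and $h(t,x)=\vartheta w(t)x$ has two stationary versions with different laws.
\end{thm}

The construction, in Appendix \ref{app:non}, is explicit, and its marks are almost periodic. Every event has fewer than $1/2$ direct offspring on average, so even uniform subcriticality does not imply uniqueness.

\section{Likelihood for marked Hawkes processes}\label{sec:lik}

In this section and the next, the process started empty is observed on $[0,T]$, and the superscript $\circ$ is dropped. Let $\lambda_\nu$ denote \eqref{eq:int} with parameters $(\eta_\nu,h_\nu)$, and put
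\[
l_T(\nu)=\sum_{n=1}^{N_T}\log\lambda_\nu(T_n)-\int_0^T\lambda_\nu(t)\,dt .
\]
Given $X$, the density of observing exactly $n$ events at specified times is $\exp l_T(\nu)$, and it involves only $X_1,\dots,X_n$. The joint density of the observed times and marks is therefore $\exp l_T(\nu)$ multiplied by the density of $(X_1,\dots,X_n)$. Thus the objective function in Example 3 of \citet{CDPR19} is an exact log-likelihood. Once the normalizing constant of the boost is absorbed into $\vartheta$, no model for the marks is needed to estimate $\nu$.

\begin{condition}\label{c:cons}
The parameter set $\V\subset\R^p$ is compact. The maps $\nu\mapsto\eta_\nu>0$ and $\nu\mapsto h_\nu(t,x)$ are continuous, and $\E\int\sup_\nu h_\nu(t,X_0)\,dt<\infty$. The true parameter $\nu^*\in\V$ satisfies $\rho<1$ and (F). If $\eta_\nu=\eta_{\nu^*}$ and $h_\nu(t,X_0)=h_{\nu^*}(t,X_0)$ almost everywhere for $dt\otimes d\PP$, then $\nu=\nu^*$.
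\end{condition}

\begin{condition}\label{c:clt}
On a closed ball $U\subset\V$ centred at $\nu^*$, both $\eta_\nu$ and $h_\nu(t,x)$ are twice continuously differentiable in $\nu$. There is a measurable $B(t,x)\ge1$ with $\E\int (B^4h_{\nu^*})(t,X_0)\,dt<\infty$ such that, on $U$,
\[
B^{-1}h_{\nu^*}\le h_\nu\le Bh_{\nu^*},\qquad |\p_\nu^ih_\nu|\le Bh_\nu,\quad i=1,2 .
\]
No $c\neq0$ satisfies both $c^\tr\p_\nu\eta_{\nu^*}=0$ and $c^\tr\p_\nu h_{\nu^*}(t,X_0)=0$ almost everywhere.
\end{condition}

Neither condition restricts the serial dependence of the marks, and neither involves higher moments of the intensity. Let $\hat\nu_T$ maximize $l_T$ over $\V$. For a closed set $\V_0\subset\V$, put $LR_T=2(\max_\V l_T-\max_{\V_0}l_T)$.

\begin{thm}\label{thm:mle}
Assume Condition \ref{c:cons}.
\begin{enumerate}[(i)]
\item For every non-empty closed $\V_0\subset\V$ not containing $\nu^*$, almost surely
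\[
\limsup_{T\to\infty}T^{-1}\max_{\nu\in\V_0}\{l_T(\nu)-l_T(\nu^*)\}<0 .
\]
Hence $\hat\nu_T\to\nu^*$ and $\liminf LR_T/T>0$ almost surely.
\item Under Condition \ref{c:clt} as well, $\sqrt T(\hat\nu_T-\nu^*)\to^d\mathcal N(0,\I^{-1})$, where the positive definite matrix $\I$ is the almost sure limit of $-T^{-1}\p_\nu^2l_T(\nu^*)$. If $\V_0$ is the intersection of $\V$ with an affine subspace of codimension $r$ through $\nu^*$, then $LR_T\to^d\chi^2_r$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:mle}.

\begin{example}
Let $h_\nu(t,x)=\vartheta w(t;\alpha)e^{\psi^\tr x}$, where $w$ is the exponential density or the power law with $\alpha>1$, and $(\eta,\vartheta,\alpha,\psi)$ ranges over a compact box with $\eta,\vartheta,\alpha>0$. Suppose that $X_0$ has all exponential moments and a non-singular covariance matrix. Both conditions hold at any interior $\nu^*$ with $\rho<1$. One can take $B=Ce^{\delta(t+|x|)}$ or $B=C(1+t)^\delta e^{\delta|x|}$, respectively, with $\delta$ and $U$ small. The likelihood ratio test of $\psi=0$ is then asymptotically valid and consistent for any such ergodic marks.
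\end{example}

\section{Power of the Score Test against fixed alternatives}\label{sec:score}

The score test needs only one fit, of the unmarked model. We take that model to have exponential decay, the case for which \citet{CDPR19} verify their conditions:
\[
\lambda_0(t;\theta)=\eta_0+\vartheta\sum_{T_k<t}\alpha e^{-\alpha(t-T_k)},\qquad\theta=(\eta_0,\vartheta,\alpha)\in\Theta,
\]
with $\Theta\subset(0,\infty)^3$ compact. Let $G_n=G(X_n)\in\R^r$ be the variables under test; in a boosted model $G$ is the derivative of the unnormalized boost at $\psi=0$. Assume $\E|G_0|^2<\infty$, and let $\hat\mu_T\to\mu=\E G_0$ in probability. Given $\hat\theta_T=(\hat\eta_0,\hat\vartheta,\hat\alpha)\in\Theta$, put
\begin{gather*}
u(t)=\hat\vartheta\sum_{T_k<t}\hat\alpha e^{-\hat\alpha(t-T_k)}(G_k-\hat\mu_T),\qquad u_n=\frac{u(T_n)}{\lambda_0(T_n;\hat\theta_T)},\\
s_T=\sum_{n=1}^{N_T}u_n-\int_0^Tu(t)\,dt,\qquad \hat\I_T=\sum_{n=1}^{N_T}u_nu_n^\tr .
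\end{gather*}
The statistic is $\hat Q_T=s_T^\tr\hat\I_T^{-1}s_T$, read as $\sup_c(c^\tr s_T)^2/c^\tr\hat\I_Tc$ if $\hat\I_T$ is singular.

Under a fixed alternative the unmarked model is misspecified, and its limiting likelihood may have several stationary points. This is the obstacle identified by \citet{CDPR19}. Under the next condition we avoid it by showing that the limiting score has the same sign at \emph{every} $\theta$.

\begin{condition}\label{c:mono}
There are i.i.d.\ pairs $(\xi_n,G_n)$, with $\xi_n$ real, such that $X_n=(\xi_k,G_k)_{k\le n}$ and
\[
h(t,X_n)=w^*(t)f(\xi_n,\xi_{n-1},\dots).
\]
Here $w^*$ is a probability density, and $f$ is non-decreasing in every argument and strictly increasing in the first. For some $c\in\R^r$, $\E[c^\tr G_0\mid\xi_0]$ is a non-decreasing, non-degenerate function of $\xi_0$.
\end{condition}

\begin{thm}\label{thm:score}
Let the true process satisfy $\rho<1$ and (F). In each of the following cases there is $a>0$ such that $\PP(\hat Q_T\ge aT)\to1$, so the score test is consistent.
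\begin{enumerate}[(i)]
\item Condition \ref{c:mono} holds, and $\hat\theta_T$ is any estimator with values in $\Theta$.
\item The marks are stationary and ergodic, and
\[
h(t,X_n)=\vartheta^*\{1+\psi^\tr(G_n-\mu)\}\alpha^*e^{-\alpha^*t}
\]
with $\psi^\tr G_0$ non-degenerate. The decay parameter is fixed at $\hat\alpha=\alpha^*$, and $(\hat\eta_0,\hat\vartheta)$ maximizes the unmarked likelihood over a compact convex subset of $(0,\infty)^2$ containing $(\eta,\vartheta^*)$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:score}. In (i) the true decay function need not be exponential.

\begin{example}
Let the marks be i.i.d., let $G_0$ have a non-singular covariance matrix, and let the boost be a strictly increasing function of $\psi^\tr G(x)$. This includes the linear, polynomial, exponential and power boosts. Condition \ref{c:mono} holds with $\xi_n=\psi^\tr G_n$ and $c=\psi$. The score test is therefore consistent against every $\psi\ne0$ for which $\rho<1$ and (F) hold.
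\end{example}

\begin{example}
Let the boost be a strictly increasing function of a moving average $\sum_{j\ge0}a_j\xi_{n-j}$, with $a_0>0$, $a_j\ge0$ and non-degenerate square integrable i.i.d.\ innovations. Long memory is allowed. Condition \ref{c:mono} holds for the test applied to the innovations, $G_n=\xi_n$.
\end{example}

\section{Conclusions and Future Extensions}\label{sec:concl}

For marks indexed by event number, the stability threshold depends only on the mean branching ratio. Under (F) or (M) the stationary version is unique, and under (F) standard likelihood inference is valid with no mixing assumption. Theorem \ref{thm:non} shows that dependence between marks can nevertheless produce more than one stationary regime.

The results concern univariate linear processes whose marks do not react to the event times. Multivariate processes and marks with feedback are not covered. Our answer to the consistency question for the score test is also incomplete. We have not decided it for arbitrary dependent marks when the decay parameter is estimated, nor for a non-exponential null fit. In those cases Theorem \ref{thm:mle} supplies a consistent test, at the cost of fitting the marked model.

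\appendix

\section{Proof of Theorem \ref{thm:unique}}\label{app:unique}

Fix any stationary version. Let $\tau_0^{(j)}$ be the gap with index $0$ of the process started empty with first index $-j+1$. It is a fixed function of $(\eps_k)_{k\le0}$ and $(X_k)_{k<0}$, and by stationarity
\[
\E|\tau_0^{(j)}-\tau_0|=\E|\tau_j^\circ-\tau_j| .
\]
Suppose that this tends to zero. Then $\tau_0$ is the $L^1$ limit of $\tau_0^{(j)}$, whose definition does not involve the chosen version. The sequence $(\eps_n,X_n)$ is ergodic, being the independent product of an i.i.d.\ sequence and an ergodic one. Hence (i) follows once we prove $\E|\tau_n^\circ-\tau_n|\to0$.

\medskip\noindent\textbf{Step 1: the case (M).}
The expression \eqref{eq:F} is strictly increasing in $\tau_n$ and non-increasing in the earlier gaps. It increases when older events are added. By induction, $\tau_n\le\tau_n^\circ$ for all $n\ge1$. The same induction shows that $\tau_0^{(j)}$ is non-increasing in $j$, so $\E\tau_n^\circ$ is non-increasing. By Theorem \ref{thm:exist} and uniform integrability, its Ces\`aro limit is $(1-\rho)/\eta=\E\tau_1$. Thus $\E|\tau_n^\circ-\tau_n|=\E\tau_n^\circ-\E\tau_1\to0$.

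\medskip\noindent\textbf{Step 2: the comparison equation under (F).}
For $c>0$ and $A\ge0$, (F) gives $\sum_{j\ge1}\E\bar H_0(cj-A)<\infty$. By the ergodic theorem, $-T_{-j}/j$ has a positive limit. Hence, almost surely,
\begin{equation}\label{eq:finite}
\sum_{k<n}\bar H_k(T_n-T_k-A)<\infty\qquad\text{for all }n\text{ and }A .
\end{equation}
In particular $W_n<\infty$, and \eqref{eq:F} reads $\eps_n=\eta\tau_n+W_{n-1}+m_{n-1}-W_n$. Summation gives \eqref{eq:walk}.

For $j<n$ put $W_n(j)=\sum_{k\le j}\bar H_k(T_n-T_k)$. This decreases to zero as $n\to\infty$, and also as $j\to-\infty$. Let
\[
V=W_0+m_0,\qquad D_n=T_n+V/\eta-T_n^\circ .
\]
Subtracting \eqref{eq:empty} from \eqref{eq:walk} gives, for $n\ge1$,
\begin{equation}\label{eq:D}
\eta D_n=\sum_{k=1}^{n-1}\big\{\bar H_k(T_n-T_k)-\bar H_k(T_n-T_k+D_k-D_n)\big\}+W_n(0).
\end{equation}
The $k$th bracket is non-negative if $D_k\ge D_n$ and non-positive if $D_k\le D_n$. It never exceeds $\bar H_k(T_n-T_k)$.

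At a first index with $D_n<0$, the right side of \eqref{eq:D} would be non-negative. So $D_n\ge0$ for all $n$. At an index where $D_n\ge D_k$ for all $1\le k<n$, we have $\eta D_n\le W_n(0)\le V$. Thus $0\le D_n\le V/\eta$ for all $n\ge1$.

\medskip\noindent\textbf{Step 3: $D_n\to0$ almost surely.}
Define the stationary sequence
\[
\omega_n(z)=\sum_{k<n}\{\bar H_k(T_n-T_k)-\bar H_k(T_n-T_k+z)\}.
\]
By dominated convergence, $\omega_n(z)\to0$ as $z\downarrow0$. Call an index $j$ good for $(a,K,\delta)$ if
\[
W_j(j-K-1)\le a\qquad\text{and}\qquad\omega_n(2\delta)\le a\quad\text{for }j-K\le n<j .
\]
Almost surely, for every rational $a>0$ there are an integer $K$ and a rational $\delta\in(0,a/\eta)$ for which $0$ is good. By the Poincar\'e recurrence theorem, infinitely many $j>0$ are then good for the same triple.

Suppose that $\bar D=\limsup D_n>0$. Choose a rational $a<\eta\bar D/4$ and corresponding $K,\delta$, so that $\eta(\bar D-\delta)>3a$. Choose $i\ge1$ with $D_k\le\bar D+\delta$ for all $k>i$. Then choose a good $j>i+K$ with $W_{j-K}(i)\le a$.

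If $j-K\le n<j$ and $D_n>\bar D-\delta$, then $D_k-D_n\le2\delta$ for $k>i$, and \eqref{eq:D} gives
\[
3a<\eta D_n\le\omega_n(2\delta)+W_n(i)\le2a ,
\]
which is impossible. Hence $D_n\le\bar D-\delta$ for $j-K\le n<j$.

Now let $n\ge j$ be the first index with $D_n>\bar D-\delta$. It exists by the definition of $\bar D$. The brackets in \eqref{eq:D} with $k\ge j-K$ are non-positive, so
\[
3a<\eta D_n\le W_n(j-K-1)\le W_j(j-K-1)\le a .
\]
This contradiction proves $D_n\to0$ and completes (ii). Since $|\tau_n^\circ-\tau_n|\le\eps_n/\eta$, uniform integrability gives (i) under (F).

\medskip\noindent\textbf{Step 4: proof of (iii).}
Condition on $X$ and $(T_k)_{k\le0}$. The intensity after time $0$ is that of the process started empty plus $e(t)=\sum_{k\le0}h_k(t-T_k)$, and $\int_0^\infty e=V$. The conditional density of $(T_1,\dots,T_n)$ is therefore at least $e^{-V}$ times that of $(T_1^\circ,\dots,T_n^\circ)$, for every $n$. This inequality extends from cylinder sets to all measurable sets. Absolute continuity follows because $V<\infty$.

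Next condition on $X$ and $(\eps_k)_{k\le n}$. Viewed from their $n$th events, the two processes have the same future marks, and they inherit the excitations
\[
e_n(t)=\sum_{k\le n}h_k(t+T_n-T_k),\qquad e_n^\circ(t)=\sum_{k=1}^nh_k(t+T_n^\circ-T_k^\circ),\qquad t>0 .
\]
Generate both futures by thinning one Poisson measure. While they agree, their intensities differ by $e_n-e_n^\circ$, so they ever disagree with probability at most $\|e_n-e_n^\circ\|_1$. For $n>K$,
\[
\|e_n-e_n^\circ\|_1\le\sum_{k=n-K}^n\|h_k-h_k(\cdot+D_k-D_n)\|_{L^1(\R)}+2\sum_{k<n-K}\bar H_k(T_n-T_k-V/\eta).
\]
For fixed $K$ the first sum tends to zero in probability, by Step 3, stationarity and continuity of translation in $L^1$. The second tends to zero in probability as $K\to\infty$, uniformly in $n$. This follows from \eqref{eq:finite} and stationarity on each event $\{V/\eta\le A\}$. The total variation distance therefore tends to zero. \qed

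\section{Proof of Theorem \ref{thm:non}}\label{app:non}

The kernel consists of echoes at widely separated delays $L_j$, and the marks contain square waves at widely separated scales. The sign of the echo at level $j+1$ slightly changes the event rate. Over the delay $L_j$ this changes the event count by half a period of the $j$th wave, and so determines the sign of the echo at level $j$. Constants below do not depend on $j$, $J$ or $s$.

\medskip\noindent\textbf{Step 1: the model.}
Let $q_1=1/4$, $q_{j+1}=q_j^3$, $\rho=\sum_jq_j<0.27$ and $\bar r=1/(1-\rho)$. For $j\ge1$, with $q=q_{j+1}$ and $x,y\in\{-1,1\}$, define $R_j(x,y)$ by
\begin{equation}\label{eq:R}
R_j=1+(\rho-q)(1+qx)R_j+q(\bar r+\bar r^2qy).
\end{equation}
Solving, expanding, and using $1+\rho\bar r=\bar r$, we obtain
\begin{gather}
R_j(x,y)=\bar r+\rho\bar r^2qx+O(q^2),\qquad R_j(x,1)-R_j(x,-1)=2\bar r^3q^2+O(q^3),\label{eq:R1}\\
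(1+qx)R_j(x,y)=\bar r+\bar r^2qx+O(q^2).\label{eq:R2}
\end{gather}
Start from $\mu=(2\bar r^3q^2)^{-1}$. Increase $\mu$ by $O(1/q)$ until $\mu\{R_j(1,1)-R_j(-1,1)\}\in2\Z$. Then increase it by $O(1)$ until $\mu R_j(1,1)\in2\Z$; this changes the previous quantity by $O(q)$. By \eqref{eq:R1}, the resulting $\mu_j\ge1$ has order $q^{-2}$ and satisfies
\begin{equation}\label{eq:tune}
\mathrm{dist}\big(\mu_jR_j(x,y),\ 2\Z+\one_{\{y=-1\}}\big)=O(q).
\end{equation}
Set $\Delta_0=L_0=1$. Recursively choose a multiple $\Delta_j$ of $4\Delta_{j-1}$ with $\Delta_j\ge q_{j+1}^{-6}L_{j-1}$, and put $L_j=\mu_j\Delta_j$.

Let $\omega$ have the Haar distribution on the inverse limit of the groups $\Z/2\Delta_j\Z$. Addition of $1$ is ergodic on this compact group. Define
\begin{gather*}
v_j(n)=(-1)^{\lfloor(n+\omega)/\Delta_j\rfloor},\qquad\pi_j(n)=v_j(n)v_{j+1}(n),\\
X_n=1+\sum_{j\ge1}q_j\pi_j(n),\qquad h(t,x)=x\sum_{j\ge1}q_j\one_{(L_j,L_j+1]}(t).
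\end{gather*}
Each $\pi_j$ sums to zero on consecutive blocks of length $2\Delta_j$. So its sum over any interval is at most $2\Delta_j$ in absolute value, and $\E X_0=1$. The model has the stated form, with $\vartheta=\rho$.

The value $X_n$ determines every $\pi_j(n)$, because $q_j>\sum_{i>j}q_i$. Also, $\pi_j(n)\ne\pi_j(n-1)$ exactly when $n+\omega$ is a multiple of $\Delta_j$ but not of $\Delta_{j+1}$. Thus $X$ determines $\omega$, and we may regard $n+\omega$ as the $n$th mark.

\medskip\noindent\textbf{Step 2: boundary conditions.}
For large $J$ and $s\in\{-1,1\}$, consider the kernels
\[
h_n^{J,s}(t)=X_n\sum_{j\le J}q_j\one_{(L_j,L_j+1]}(t)+b_n\one_{(0,1]}(t),
\]
where
\[
b_n=\frac{q_{J+1}\{\bar r+\bar r^2q_{J+1}sv_{J+1}(n)\}}{R_J(\pi_{J+1}(n),sv_{J+1}(n))}=O(q_{J+1}).
\]
Their branching ratios are at most $1/2$. Theorem \ref{thm:exist} provides a stationary version of rate at most $2$. In Steps 2--4 we work under its time-stationary law.

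Let $n(t)$ be the index of the last event at or before $t$, and put
\begin{gather*}
x_j(t)=\pi_j(n(t)),\qquad y_j(t)=x_j(t-L_j)\quad(j\le J),\qquad y_{J+1}(t)=sv_{J+1}(n(t)),\\
\sigma_j(t)=y_j(t)v_j(n(t)).
\end{gather*}
These processes are stationary in $t$, and $\sigma_{J+1}=s$. We shall prove that, for some $j_0$,
\begin{equation}\label{eq:copy}
\PP(\sigma_j(0)\ne\sigma_{j+1}(0))\le C\sqrt{q_j},\qquad j_0\le j\le J .
\end{equation}

\medskip\noindent\textbf{Step 3: the local rate.}
Fix $j\le J$. Abbreviate $q=q_{j+1}$, $L=L_j$, $x=x_{j+1}$, $y=y_{j+1}$ and $R(t)=R_j(x(t),y(t))$. Define
\[
r(t)=\frac1L\sum_{T_k\in(t-L,t]}1,\qquad a(t)=\frac1L\sum_{T_k\in(t-L,t]}X_k,\qquad e(t)=r(t)-R(t),
\]
and let $\bar e=\E|e(0)|<\infty$. Write $A\approx A'$ if $\E|A-A'|\le C(q_jq^2+q\bar e)$. Errors of mean $O(q^3)$ are negligible in this sense.

Let $\mathcal B(t)$ be the event that $(t-L,t]$ contains an event whose index $n$ makes $n+\omega$ a multiple of $\Delta_{j+1}$. By Campbell's formula, $\PP(\mathcal B(t))\le2L/\Delta_{j+1}\le q^3$. Off $\mathcal B(t)$, the functions $\pi_{j+1}$ and $v_{j+1}$ are constant on the indices from $n(t-L)$ to $n(t)$. Since $R$ is bounded,
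\begin{equation}\label{eq:bad}
q\,r(t)\one_{\mathcal B(t)}\le Cq\one_{\mathcal B(t)}+q|e(t)|\approx0 .
\end{equation}

We first claim that
\begin{equation}\label{eq:a}
a(t)\approx(1+qx(t))r(t).
\end{equation}
Indeed, the levels $i\le j$ of $X_k$ contribute at most $2\sum_{i\le j}q_i\Delta_i/L\le Cq_jq^2$ to $a(t)$. The levels $i\ge j+2$ contribute at most $2q^3r(t)$. Level $j+1$ contributes $qx(t)r(t)$ off $\mathcal B(t)$, and \eqref{eq:bad} bounds the remainder.

The count in $(t-L,t]$ differs from its compensator by a martingale increment of variance at most $2L$, and $L^{-1/2}\le q^3$. Also $\E|a(t-z)-a(t)|\le Cz/L$ for $z\ge0$, so the unit widths of the kernel components are negligible. Hence
\begin{equation}\label{eq:r}
r(t)\approx1+\sum_{i\le J}q_ia(t-L_i)+\frac1L\sum_{T_k\in(t-L,t]}b_k .
\end{equation}
We examine the terms on the right.
\begin{itemize}
\item For $i<j$ we have $L_i/L\le q^6$. By \eqref{eq:a}, each $a(t-L_i)\approx(1+qx(t))(R(t)+e(t))$.
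\item The pair $(x,y)$ has the same value at $t-L$ and $t$ except with probability $2q^3$. So $a(t-L_j)\approx(1+qx(t))(R(t)+e(t-L))$.
\item If $j<J$, the terms with $i\ge j+2$ and the last term of \eqref{eq:r} have total mean $O(q^3)$. Since $x(t-L_{j+1})=y(t)$, \eqref{eq:a} and \eqref{eq:R2} give
\[
qa(t-L_{j+1})\approx q(1+qy(t))R(t-L_{j+1})\approx q(\bar r+\bar r^2qy(t)).
\]
\item If $j=J$, then by \eqref{eq:bad} the last term of \eqref{eq:r} is
\[
\approx b_{n(t)}r(t)\approx b_{n(t)}R(t)=q(\bar r+\bar r^2qy(t)).
\]
\end{itemize}
Substitute these into \eqref{eq:r}, use $\sum_{i\le j}q_i=\rho-q+O(q^3)$, and subtract \eqref{eq:R}. The result is
\[
e(t)\approx(1+qx(t))\Big\{e(t)\sum_{i<j}q_i+q_je(t-L)\Big\}.
\]
Thus $\bar e\le\rho(1+q)\bar e+C(q_jq^2+q\bar e)$. For $j\ge j_0$, with $j_0$ large, this gives $\bar e\le Cq_jq^2$.

\medskip\noindent\textbf{Step 4: proof of \eqref{eq:copy}.}
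We have
\[
\frac{n(0)-n(-L)}{\Delta_j}=\mu_jR(0)+\mu_je(0),\qquad\E|\mu_je(0)|\le Cq_j .
\]
By \eqref{eq:tune} and Markov's inequality, this ratio is within $\sqrt{q_j}$ of $2\Z+\one_{\{y(0)=-1\}}$ except with probability $C\sqrt{q_j}$.

In \eqref{eq:inv} we have $T_1\le\eps_1$, and $\eps_1$ is independent of the marks. So the law of $n(0)+\omega$ is at most twice Haar measure. Therefore $(n(0)+\omega)/\Delta_j$ is more than $\sqrt{q_j}$ away from $\Z$, except with probability $C\sqrt{q_j}$.

Outside these two exceptional events and $\mathcal B(0)$,
\[
v_j(n(-L))=y_{j+1}(0)v_j(n(0)),\qquad v_{j+1}(n(-L))=v_{j+1}(n(0)).
\]
Multiplying gives $y_j(0)=y_{j+1}(0)v_j(n(0))v_{j+1}(n(0))$, that is, $\sigma_j(0)=\sigma_{j+1}(0)$. This proves \eqref{eq:copy}.

\medskip\noindent\textbf{Step 5: the two limits.}
Fix $j\ge j_0$ so large that $C\sum_{i\ge j}\sqrt{q_i}\le1/4$. By \eqref{eq:copy}, $\sigma_j(0)=s$ with probability at least $3/4$, for all large $J$. Return to the event-stationary laws. By \eqref{eq:inv},
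\begin{equation}\label{eq:sign}
s\,\E\int_0^{T_1}\sigma_j(t)\,dt\ge\tfrac12\E\tau_1 .
\end{equation}
For each $s$, take a weak limit of the laws of $(\omega,(\tau_n,\eps_n)_{n\in\Z})$ along a subsequence $J\to\infty$. We have $\|h_n^{J,s}-h_n\|_1\to0$ uniformly, and the mean gaps tend to $1-\rho$. As in the proof of Theorem \ref{thm:exist}, Lemma \ref{lem:balance} shows that the limit is a stationary version for $h$.

The integral in \eqref{eq:sign} is bounded in absolute value by $\eps_1$. It is continuous in $\omega$ and the gaps at every configuration with $T_n\to-\infty$ as $n\to-\infty$. So \eqref{eq:sign} holds in the limit. The same functional of the marks and gaps thus has positive mean for $s=1$ and negative mean for $s=-1$, and the two laws differ. \qed

\section{Proof of Theorem \ref{thm:mle}}\label{app:mle}

By Theorem \ref{thm:unique}(iii), almost sure statements about the marks and the events with $n\ge1$ may be proved under the stationary version. There, let $\lambda_\nu$ be computed from the events with $n\ge1$, and $\tilde\lambda_\nu$ from all events. A subscript $*$ stands for $\nu^*$.

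The difference $e=\tilde\lambda_*-\lambda_*$ has integral $V<\infty$ over $(0,\infty)$. Given $X$ and $(T_k)_{k\le0}$, the series $\sum_{n\ge1}e(T_n)/\tilde\lambda_*(T_n)$ has expectation $V$. Its terms are less than one, so
\begin{equation}\label{eq:trunc}
\sum_{n\ge1}\log\frac{\tilde\lambda_*(T_n)}{\lambda_*(T_n)}<\infty\quad\text{almost surely}.
\end{equation}

\begin{lem}\label{lem:ident}
Let $a\in\R$ and $\E\int_0^\infty|f(t,X_0)|\,dt<\infty$. If $a+\sum_{k\le0}f(T_1-T_k,X_k)=0$ almost surely, then $a=0$ and $f(t,X_0)=0$ almost everywhere.
\end{lem}

\begin{proof}
The series converges absolutely by \eqref{eq:haz} and \eqref{eq:transport} applied after division by $\tilde\lambda_*(T_1)$. Since $V<\infty$, the conditional density of $T_1$ is positive on $(0,\infty)$. Hence $a+\sum_{k\le0}f(t-T_k,X_k)=0$ for almost every $t>0$. By stationarity, the same identity with the sum over $k\le-1$ holds for almost every $t>T_{-1}$. Subtracting gives $f(t,X_0)=0$ for almost every $t>0$, and then $a=0$.
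\end{proof}

\noindent\textbf{Part (i).}
We follow the compactness argument of \citet{Wald49}. For a neighbourhood $O$ of $\nu$ in $\V$, put $z_O=\sup_{\nu'\in O}\tilde\lambda_{\nu'}(T_1)/\tilde\lambda_*(T_1)$. By \eqref{eq:haz}, \eqref{eq:transport} and Condition \ref{c:cons}, $\E z_O<\infty$. For $\nu'\in O$ and $A>0$ we have $\lambda_{\nu'}\le\tilde\lambda_{\nu'}$ and
\[
\int_0^T\lambda_{\nu'}\ge T\inf_O\eta_{\nu'}+\sum_{0<T_k\le T-A}\int_0^A\inf_Oh_{\nu'}(t,X_k)\,dt,\qquad\int_0^T\lambda_*\le\Gamma_{N_T+1}.
\]
Apply the ergodic theorem and \eqref{eq:trunc}, and let $A\to\infty$. This gives
\[
\limsup_{T\to\infty}\frac{\sup_Ol_T-l_T(\nu^*)}{N_T}\le\E\log z_O-\E\tau_1\inf_O\eta_{\nu'}-\E\int_0^\infty\inf_Oh_{\nu'}(t,X_0)\,dt+1 .
\]
As $O$ shrinks to $\nu$, the right side decreases to $\E[\log z-z+1]$, where $z=\tilde\lambda_\nu(T_1)/\tilde\lambda_*(T_1)$. Here we used monotone convergence, \eqref{eq:haz} and \eqref{eq:transport}. For $\nu\ne\nu^*$ this limit is negative, by Lemma \ref{lem:ident} and Condition \ref{c:cons}. A finite covering of $\V_0$ and $N_T/T\to\bar\lambda$ prove (i).

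\medskip\noindent\textbf{Part (ii).}
We use the theorem of \citet{Maker40} in the following form. Let $\mathsf S$ be an ergodic shift, and let $f_n$ take values in a separable Banach space. If $f_n\to f$ almost surely and $\E\sup_n\|f_n\|<\infty$, then $n^{-1}\sum_{i\le n}f_i\circ\mathsf S^i\to\E f$ almost surely.

Treat $\eta_\nu$ as one more summand of $\lambda_\nu$, with a constant $B$. Let $\langle\cdot\rangle$ denote an average with weights proportional to the summands of $\lambda_*(t)$, and put $M=\langle B^4\rangle$. For $\nu\in U$, the Jensen and Cauchy--Schwarz inequalities give
\[
\lambda_*/\lambda_\nu\le\langle B\rangle,\qquad|\p^2_\nu\lambda_\nu|\le\lambda_*\langle B^2\rangle,\qquad|\p_\nu\lambda_\nu|^2\le\lambda_\nu\lambda_*\langle B^3\rangle .
\]
Thus $|\p_\nu\log\lambda_\nu|^2$, $|\p_\nu^2\log\lambda_\nu|$ and $|\p_\nu^2\lambda_\nu|/\lambda_*$ are all at most $2M$. Let $\tilde M$ be defined in the same way from all events. Then $M\lambda_*\le\tilde M\tilde\lambda_*$, and by \eqref{eq:haz} and \eqref{eq:transport},
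\[
\E\tilde M(T_1)=\E\int_0^{T_1}\tilde M\tilde\lambda_*\,dt<\infty .
\]
By \eqref{eq:trunc}, $\lambda_*(T_n)\ge\tilde\lambda_*(T_n)/2$ for all large $n$. We may therefore insert the indicator of this inequality in sums over events, and on it $M(T_n)\le2\tilde M(T_n)$.

The contribution of the $n$th gap to $\p^2_\nu l_T$ is a shifted functional of the stationary sequence that retains $n-1$ past events. As the number of retained events grows, the functional converges uniformly on $U$ to the one using all events. The bounds above dominate it. Maker's theorem shows that $-T^{-1}\p_\nu^2l_T$ converges almost surely, uniformly on $U$, to a continuous function. By \eqref{eq:haz}, its value at $\nu^*$ is
\[
\I=\bar\lambda\,\E\big[\tilde\zeta(T_1)\tilde\zeta(T_1)^\tr\big],\qquad\tilde\zeta=\p_\nu\log\tilde\lambda_\nu|_{\nu^*}.
\]
Lemma \ref{lem:ident} and Condition \ref{c:clt} show that $\I$ is positive definite. With $\zeta=\p_\nu\log\lambda_\nu|_{\nu^*}$, the same argument gives, almost surely,
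\[
\frac1T\int_0^T\zeta\zeta^\tr\lambda_*\,dt\to\I,\qquad\lim_{A\to\infty}\lim_{T\to\infty}\frac1T\int_0^T(|\zeta|^2-A)^+\lambda_*\,dt=0 .
\]

These almost sure statements transfer to the process started empty. For that process, $\p_\nu l_T(\nu^*)=\int_0^T\zeta\,(dN-\lambda_*dt)$ is a locally square integrable martingale in the filtration enlarged by $X$. The last display gives convergence of its predictable variation and the Lindeberg condition. By the martingale central limit theorem \citep{Rebolledo80}, $T^{-1/2}\p_\nu l_T(\nu^*)\to^d\mathcal N(0,\I)$. Part (i) and Taylor expansion at $\nu^*$, for the unrestricted and restricted maximizers, give both assertions. \qed

\section{Proof of Theorem \ref{thm:score}}\label{app:score}

Let $c$ be as in Condition \ref{c:mono} in case (i), and let $c=\psi$ in case (ii). Put $Z_n=c^\tr(G_n-\mu)$ and
\[
Z_n^*=\sup_{j\ge1}\frac1j\sum_{i=1}^j|Z_{n-i}| .
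\]
The dominated ergodic theorem \citep[Section 1.6]{Krengel85} gives $\E(Z_0^*)^2<\infty$.

\medskip\noindent\textbf{Step 1: reduction to the score.}
For $k<n$ let
\[
p_{nk}(\theta)=\frac{\vartheta\alpha e^{-\alpha(T_n-T_k)}}{\lambda_0(T_n;\theta)} .
\]
These weights are non-decreasing in $k$ and sum to at most one. Summation by parts gives $|\sum_kp_{nk}Z_k|\le Z_n^*$, whether or not events before time $0$ are included. Consequently
\[
|c^\tr u_n|\le Z_n^*+|c^\tr(\hat\mu_T-\mu)| ,
\]
and $c^\tr\hat\I_Tc\le CT$ with probability tending to one. Replacing $\hat\mu_T$ by $\mu$ changes $c^\tr s_T$ by at most $(1+\hat\vartheta)N_T|c^\tr(\hat\mu_T-\mu)|=o_\PP(T)$. Since $\hat Q_T\ge(c^\tr s_T)^2/c^\tr\hat\I_Tc$, it suffices to take $\hat\mu_T=\mu$ and prove that $\liminf c^\tr s_T/T$ is almost surely at least a positive constant.

\medskip\noindent\textbf{Step 2: case (ii).}
The intensity is linear in $(\eta_0,\vartheta,\beta)$, where $\beta=\vartheta\psi$. So $l_T$ is concave on the segment from $(\hat\eta_0,\hat\vartheta,0)$ to $(\eta,\vartheta^*,\vartheta^*\psi)$. By optimality of the null fit, the first two coordinates contribute a non-positive amount to the derivative along this segment at its starting point. Hence
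\[
l_T(\eta,\vartheta^*,\vartheta^*\psi)-l_T(\hat\eta_0,\hat\vartheta,0)\le(\vartheta^*/\hat\vartheta)\,\psi^\tr s_T .
\]
Apply Theorem \ref{thm:mle}(i) with $\V$ equal to the null parameter set together with the true point. Its proof bounds the left side below by a positive constant times $T$, for large $T$. This proves (ii).

\medskip\noindent\textbf{Step 3: the limiting score in case (i).}
By Theorem \ref{thm:unique}(iii), we may work under the stationary version, provided our bounds are uniform in $\theta\in\Theta$. Summation by parts gives
\[
\Big|\int_0^Tc^\tr u\,dt\Big|=\hat\vartheta\,\Big|\sum_{k=1}^{N_T}Z_k\big(1-e^{-\hat\alpha(T-T_k)}\big)\Big|\le\hat\vartheta\max_{j\le N_T}\Big|\sum_{k=1}^jZ_k\Big|=o(T).
\]
From now on define $p_{nk}$ using all events, and put $Y_n(\theta)=\sum_{k<n}p_{nk}(\theta)Z_k$. Let $\underline\alpha$ be the least value of $\alpha$ on $\Theta$. Since $\sum_{k<0}e^{\underline\alpha T_k}(1+|Z_k|)<\infty$, the versions of $Y_0$ that retain finitely many events converge to $Y_0$ uniformly on $\Theta$. They are dominated by $Z_0^*$. Maker's theorem therefore gives
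\[
c^\tr s_T/T=\bar\lambda\,y(\hat\theta_T)+o(1),\qquad y(\theta)=\E Y_0(\theta),
\]
where $y$ is continuous. As $\Theta$ is compact, it remains to prove that $y(\theta)>0$ for each $\theta$.

\medskip\noindent\textbf{Step 4: the sign of the limit.}
By stationarity and absolute summability, $y(\theta)=\E[Z_0K]$, where
\begin{equation}\label{eq:K}
K=\sum_{n\ge1}p_{n0}(\theta)=\sum_{n\ge1}\frac{\vartheta\alpha}{\eta_0e^{\alpha T_n}+\vartheta\alpha\sum_{i<n}e^{\alpha T_i}} .
\end{equation}
Moreover $\E K\le1$ and $\E|Z_0|K\le\E Z_0^*$. The expression \eqref{eq:K} is strictly decreasing in each $T_n$ with $n\ge1$. This is the step that requires an exponential null fit.

Let $\mathcal G$ be generated by the residuals and by the pairs $(\xi_k,G_k)$ with $k\ne0$. By Theorem \ref{thm:unique}(i), the times $(T_k)_{k\le0}$ are $\mathcal G$-measurable. For $n\ge1$, $T_n$ is the unique root of
\[
\eta t+\int_0^t\sum_{k<0}h_k(z-T_k)\,dz+\sum_{k=0}^{n-1}H_k(t-T_k)=\Gamma_n .
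\]
Raise $\xi_0$ with everything in $\mathcal G$ held fixed. The kernels with $k<0$ are unchanged, and each $H_k$ with $k\ge0$ weakly increases. The left side is increasing in $t$ and non-increasing in $T_1,\dots,T_{n-1}$. By induction, every $T_n$ with $n\ge1$ weakly decreases. It decreases strictly whenever $\int_0^{T_n}w^*>0$, because $H_0(T_n)$ then strictly increases. This holds for all large $n$.

Thus, given $\mathcal G$, we have $K=\kappa(\xi_0)$ for a strictly increasing function $\kappa$. The function $\varphi(\xi_0)=\E[Z_0\mid\xi_0]$ is non-decreasing, non-degenerate and centred, and $(\xi_0,G_0)$ is independent of $\mathcal G$. With $\xi'$ an independent copy of $\xi_0$,
\[
\E[Z_0K\mid\mathcal G]=\tfrac12\E\big[\{\varphi(\xi_0)-\varphi(\xi')\}\{\kappa(\xi_0)-\kappa(\xi')\}\mid\mathcal G\big]>0 .
\]
Hence $y(\theta)>0$, which proves (i). \qed

\end{document}
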